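\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Std}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tdp}{{}^{t}\delta'}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Cyclic vectors and test vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

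\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurinczuk--Matringe that a single Rankin--Selberg integral computes the $L$-factor of a discrete series representation paired with the Zelevinsky dual of another. Sums of integrals are collapsed by means of cyclic vectors, and dual cuspidal pairs are handled by the functional equation, without type theory. For groups of different ranks the argument applies to every pair of irreducible representations. We also shorten the proof of their extension theorem for Whittaker functions.
\end{abstract}

\section{Introduction}

The local $L$-factor of a pair of representations of general linear groups was defined by Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS83} as a generator of the space spanned by a family of integrals. It is therefore a finite sum of these integrals, and the \emph{test vector} problem asks whether one term is enough.

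Let $F$ be a non-archimedean local field with maximal ideal $\p$, let $\psi$ be a nontrivial additive character of $F$, and write $G_n=\GL_n(F)$. For an irreducible representation $\pi$ of $G_n$, let $\Std(\pi)$ be its standard module and $W(\Std(\pi),\psi)$ the Whittaker model of that module. Write $\phi_f$ for the characteristic function of $(\p^f)^{n-1}\times(1+\p^f)$. In this article we give a new proof of the following result of Kurinczuk and Matringe \cite{KM18}.

\begin{thm*}[Theorem \ref{main}]
Let $\delta$ and $\delta'$ be discrete series representations of $G_n$ and $G_m$, with $n\geqslant m$, and let $\tdp$ be the Zelevinsky dual of $\delta'$. One can choose $W\in W(\delta,\psi)$ and $W'\in W(\Std(\tdp),\psi^{-1})$ so that:
\begin{enumerate}
\item if $n>m$, then $L(s,\delta,\tdp)=I(s,W,W')$;
\item if $n=m$, then $L(s,\delta,\tdp)=I(s,W,W',\phi)$ for some $\phi\in\Cc(F^n)$. One can take $\phi=\phi_f$ for any sufficiently large $f$, unless $\delta$ is cuspidal and $\delta'$ is an unramified twist of $\delta^\vee$.
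\end{enumerate}
\end{thm*}

The final exception is not mentioned in the introduction of \cite{KM18}, but it is necessary: in that case every test vector has $\phi(0)\neq0$, as one already sees from Tate's integral when $n=1$. It does not conflict with \cite[Theorem 4.6]{KM18}, which concerns non-cuspidal representations.

The proof in \cite{KM18} starts from the test vectors for cuspidal pairs, constructed in \cite{KM19} from Bushnell--Kutzko types. It carries them to larger groups by an extension theorem for Whittaker functions and \cite[Lemma 9.2]{JPSS83}, and combines them along the partial fraction expansion of the $L$-factor. Steinberg representations of equal rank are treated separately, using essential vectors. We use none of these steps, and we need the value of the $L$-factor only for cuspidal pairs. In exchange, our vectors are not explicit. Explicit vectors for various families can be found in \cite{Kim10,KM19,BKL20,Gr26,Ka26}.

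Our starting point is that the integrals are invariant under matrices whose determinant is a unit. Hence, if all the Whittaker functions $W_i'$ in a sum $\sum_iI(s,W_i,W_i')$ are combinations of translates of one function by such matrices, the sum is a single integral. Clifford theory provides such a function in every standard module, and this gives more than part 1:

\begin{thm*}[Theorem \ref{unequal}]
Any pair of irreducible representations $\pi$ of $G_n$ and $\pi'$ of $G_m$ with $n>m$ has a test vector $(W,W')$, in which $W'$ depends only on $\pi'$.
\end{thm*}

We have not found this statement in the literature; partial results are in \cite{KM18,BKL20}. Taking $\pi'=\delta'$ confirms, for $n>m$, the expectation of \cite[Section 4.1]{KM18} that $W'$ can be found in the smaller space $W(\delta',\psi^{-1})$. We do not settle that question for $n=m$.

When $n=m$ we apply the same principle to the mirabolic subgroup. This leaves only dual cuspidal pairs. For these we produce one pair $(W,W')$ and two Schwartz functions whose integrals are, up to a common monomial, $1$ and the inverse of the $\gamma$-factor. The $L$-factor is a linear combination of the two. The extension theorem of \cite{KM18} plays no part in any of this, but it follows in a few lines from one of our lemmas, and we include it as Theorem \ref{extension}.

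\section{Notation and preliminaries}\label{notation}

Let $\oo$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and put $q=|\oo/\p|$ and $X=q^{-s}$. For $g\in G_n$ put $\nu(g)=|\det g|$, and let
\[G_n^j=\{g\in G_n:\nu(g)=q^{-j}\}.\]
Thus $G_n^0$ is a normal subgroup containing every compact subgroup. Let $Z_n$ be the centre of $G_n$ and $N_n$ the group of upper triangular unipotent matrices, on which we put $\psi(u)=\psi(\sum_iu_{i,i+1})$. The mirabolic subgroup $P_n$ is the stabilizer of the row vector $\eta_n=(0,\dots,0,1)$, and $P_n^0=P_n\cap G_n^0$. For $r<n$ we embed $G_r$ in $P_n$ by $g\mapsto\diag(g,I_{n-r})$.

Representations are smooth and complex, and cuspidal and discrete series representations are irreducible but not necessarily unitary. An \emph{unramified twist} of $\pi$ is a representation $\nu^{s_0}\pi$ with $s_0\in\C$. Groups act on functions by right translation, written $gW$ or $g\phi$. We write $\C[H]v$ for the span of the translates of $v$ by a group $H$.

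For a representation $\tau$ of $P_n$ and $n=r+k$ with $r,k\geqslant1$, the \emph{derivative} $\tau^{(k)}$ of \cite{BZ77} is the quotient of $\tau$ by the span of the vectors $yv-\psi(u)v$, where $v\in\tau$ and
\begin{equation}\label{y}
y=\begin{pmatrix}I_r&x\\0&u\end{pmatrix},\qquad x\in M_{r,k}(F),\ u\in N_k.
\end{equation}
An element $g\in G_r$ acts on it by $\nu(g)^{-k/2}\tau(g)$.

Apart from the results of \cite{JPSS83} stated in Section \ref{integrals}, we use the following classical facts.
\begin{itemize}
\item[(A)] The standard module $\Std(\pi)$ has finite length, a central character, and a unique maximal proper submodule, with quotient $\pi$ \cite{S78}. Its Whittaker model is a nonzero quotient of it. If $\pi$ is a discrete series representation then $\Std(\pi)=\pi$.
\item[(B)] If $\delta$ is a discrete series representation of $G_n$ with $n\geqslant2$, then $(\delta|_{P_n})^{(1)}$ is zero or irreducible \cite[Proposition 9.6]{Z80}.
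\item[(C)] Let $\delta'$ be a discrete series representation. If it is cuspidal then $\tdp=\delta'$, and otherwise $\tdp$ is not a discrete series representation \cite[Section 9]{Z80}.
\item[(D)] If $\rho$ is a cuspidal representation of $G_n$, the restrictions to $P_n$ of the elements of $W(\rho,\psi)$ are exactly the functions in $\Ind_{N_n}^{P_n}(\psi)$ with compact support modulo $N_n$ \cite{GK75}. As $G_n=Z_nP_n\GL_n(\oo)$, every element of $W(\rho,\psi)$ then has compact support modulo $Z_nN_n$.
\end{itemize}

\section{Cyclic vectors and Whittaker functions}

Here we state the principle which turns sums of integrals into single integrals, and we construct the cyclic vectors it requires, first for $G_m^0$ and then for $P_n^0$.

\subsection{Cyclic vectors in standard modules}

\begin{lemma}\label{collapse}
Let $V$ and $V'$ be representations of a group $H$, and let $B$ be an $H$-invariant bilinear map from $V\times V'$ to a vector space. If $v_1,\dots,v_t\in\C[H]v$ and $v'_1,\dots,v'_t\in V'$, then $\sum_iB(v_i,v_i')=B(v,v')$ for some $v'\in V'$.
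\end{lemma}
\begin{proof}
Write $v_i=\sum_hc_{i,h}hv$ and take $v'=\sum_{i,h}c_{i,h}h^{-1}v_i'$.
\end{proof}

The next lemma is standard Clifford theory; compare \cite{GeK82} for the multiplicity one step.

\begin{lemma}\label{cyclic}
Let $V$ be a finite length representation of $G_m$ with a central character and a unique maximal proper submodule $V_0$. Then $V=\C[G_m^0]v$ for some $v\in V$.
\end{lemma}
\begin{proof}
Since $Z_m$ acts by scalars, it suffices to find a generator under the normal subgroup $H=Z_mG_m^0$. The quotient $G_m/H$ is finite and cyclic. By Clifford's theorem, the restriction of $\pi=V/V_0$ to $H$ is a finite direct sum of irreducible representations.

The group $G_m/H$ acts on $\End_H(\pi)$ by conjugation. The eigenspace of a character $\chi$ is $\Hom_{G_m}(\chi\pi,\pi)$, which is zero or spanned by an invertible operator. The characters which occur form a cyclic group, so $\End_H(\pi)$ is spanned by the powers of one operator and is commutative. Hence the summands of $\pi|_H$ are pairwise non-isomorphic, and a vector with nonzero component in each of them generates $\pi$ under $H$. Let $v\in V$ lift this vector, so that $V=V_0+\C[H]v$.

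Suppose that $\C[H]v\neq V$. As $V$ is finitely generated under $H$, the vector $v$ lies in a maximal proper $H$-submodule $M$. Put $M_0=\bigcap_{g\in G_m/H}gM$. Then $V/M_0$ is semisimple under $H$, hence under $G_m$, by averaging projections over $G_m/H$. This forces $M_0=V_0$, and so $M\supseteq V_0+\C[H]v=V$, a contradiction.
\end{proof}

\subsection{Truncation and extension of Whittaker functions}\label{trunc}

Let $\tau$ be a submodule of $\Ind_{N_n}^{P_n}(\psi)$, and let $n=r+k$ with $r,k\geqslant1$. For $W\in\tau$ put
\[W^\flat(g)=\nu(g)^{-k/2}W\begin{pmatrix}g&\\&I_k\end{pmatrix},\qquad g\in G_r.\]
Let $\tau_0$ be the space of those $W\in\tau$ for which $W^\flat(g)=0$ whenever $\eta_rg$ is close enough to $0$. The following facts are well known; see \cite[Section 1]{CPS} and \cite[Corollary 3.9]{KM18}.

\begin{lemma}\label{cut}
Let $W\in\tau$.
\begin{enumerate}
\item For $\alpha\in\Cc(F^r)$ there is $\alpha\cdot W\in\C[N_n]W$ with $(\alpha\cdot W)^\flat(g)=\alpha(\eta_rg)W^\flat(g)$.
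\item We have $W^\flat(g)=0$ for $\eta_rg$ outside a compact subset of $F^r$.
\item With $g\in G_r$ acting by $\nu(g)^{-k/2}\tau(g)$, the space $\tau/\tau_0$ is a quotient of $\tau^{(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y$ as in \eqref{y}, with $x_1$ the first column of $x$, we have
\[(yW)^\flat(g)=\psi(u)\,\psi(\eta_rgx_1)\,W^\flat(g).\]
Thus $yW-\psi(u)W\in\tau_0$, which gives 3. Now let $y(x_1)$ be the matrix with $u=I_k$ and the other columns of $x$ equal to zero. It fixes $W$ for all $x_1$ in some lattice, which gives 2. For 1, write $\alpha(\xi)=\int\beta(x_1)\psi(\xi x_1)\,dx_1$ with $\beta\in\Cc(F^r)$, and put $\alpha\cdot W=\int\beta(x_1)\,y(x_1)W\,dx_1$. This integral is a finite sum.
\end{proof}

We can now deduce \cite[Theorem 3.10]{KM18}, which will not be used later. As in the original proof, we dilate and then truncate. Part 3 of the lemma replaces the asymptotic analysis on the diagonal torus.

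\begin{thm}\label{extension}
Suppose that $\tau^{(k)}$ has a central character $c$, and let $W\in\tau$. Then
\[W_0(g)=\lim_{z\to0}c(z)^{-1}W^\flat(zg)\]
exists for every $g\in G_r$. (The functions $W_0$ so obtained form the space $W(\tau^{(k)},\psi)$ of \cite{KM18}.) For each $\phi\in\Cc(F^r)$ there is $W_1\in\tau$ such that
\[W_1\begin{pmatrix}g&\\&I_k\end{pmatrix}=\nu(g)^{k/2}W_0(g)\phi(\eta_rg)\qquad\text{for all }g\in G_r.\]
\end{thm}
\begin{proof}
By Lemma \ref{cut}(3), for each $z\in F^\times$ we have $W^\flat(zg)=c(z)W^\flat(g)$ when $\eta_rg$ is close to $0$. The monoid $\oo\smallsetminus\{0\}$ is generated by $\varpi$, finitely many units, and an open subgroup of $\oo^\times$ on which $c$ is trivial and which fixes $W^\flat$. Hence there is a lattice $\Lambda\subset F^r$ such that the equality holds for all nonzero $z\in\oo$ whenever $\eta_rg\in\Lambda$. It follows that the limit exists, and equals $c(z)^{-1}W^\flat(zg)$ as soon as $z\eta_rg\in\Lambda$.

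Fix $z$ with $z\operatorname{supp}(\phi)\subset\Lambda$. The function $g\mapsto c(z)^{-1}W^\flat(zg)$ is $W_2^\flat$, where $W_2$ is a multiple of a translate of $W$. Take $W_1=\phi\cdot W_2$.
\end{proof}

\subsection{Cyclic vectors for the mirabolic subgroup}

We keep the notation of Section \ref{trunc}, with $k=1$ and $r=n-1$. Now $W^\flat$ determines $W$, because $P_n=N_nG_r$.

\begin{prop}\label{mirabolic}
If $\tau^{(1)}$ is zero or irreducible, then every finite subset of $\tau$ is contained in $\C[P_n^0]W$ for some $W\in\tau$.
\end{prop}
\begin{proof}
By Lemmas \ref{cyclic} and \ref{cut}(3), there is $W_0\in\tau$ with $\tau=\C[G_r^0]W_0+\tau_0$. So it suffices, given $W_1,\dots,W_t\in\tau_0$, to find $W$ such that $M=\C[P_n^0]W$ contains $W_0,W_1,\dots,W_t$.

Let $K$ be a compact open subgroup of $G_r$ fixing all the $W_i$. By Lemma \ref{cut}(2), there is a $K$-stable compact open set $\Omega\subset F^r\smallsetminus\{0\}$ with $\1_\Omega\cdot W_i=W_i$ for $i\geqslant1$. It is a finite union of $K$-orbits, each of them open. Splitting each orbit into $t+1$ nonempty compact open pieces, we write $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_t$, where every $\Omega_i$ is compact open and meets every orbit in $\Omega$. Put
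\[W=W_0+\sum_{i=1}^t\1_{\Omega_i}\cdot W_i.\]
By Lemma \ref{cut}(1), the space $M$ is stable under the operators $W''\mapsto\alpha\cdot W''$. We claim that, for $0\leqslant i\leqslant t$,
\begin{equation}\label{spread}
\1_{\Omega_i}\cdot W_i\in M\quad\Longrightarrow\quad\1_\Omega\cdot W_i\in M.
\end{equation}
Indeed, $\kappa(\1_{\Omega_i}\cdot W_i)=\1_{\Omega_i\kappa^{-1}}\cdot W_i$ for $\kappa\in K$, and the sets $\Omega_i\kappa^{-1}$ cover $\Omega$. Partition $\Omega$ into finitely many compact open sets $A_j\subset\Omega_i\kappa_j^{-1}$. Then $\1_\Omega\cdot W_i=\sum_j\1_{A_j}\cdot\kappa_j(\1_{\Omega_i}\cdot W_i)$, as claimed.

Now $\1_{\Omega_0}\cdot W_0=\1_{\Omega_0}\cdot W$ lies in $M$, so $\1_\Omega\cdot W_0\in M$ by \eqref{spread}. Therefore $W_0=\1_\Omega\cdot W_0+(W-\1_\Omega\cdot W)$ lies in $M$. For $i\geqslant1$ we then have $\1_{\Omega_i}\cdot W_i=\1_{\Omega_i}\cdot(W-W_0)\in M$, and \eqref{spread} gives $W_i\in M$.
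\end{proof}

\section{Test vectors for $L$-factors of pairs}

After recalling the integrals, we treat in turn unequal ranks, equal ranks for pairs which are not dual, and dual cuspidal pairs. The main theorem is assembled at the end.

\subsection{Rankin--Selberg integrals}\label{integrals}

Let $\pi$ and $\pi'$ be irreducible representations of $G_n$ and $G_m$, and let $W\in W(\Std(\pi),\psi)$, $W'\in W(\Std(\pi'),\psi^{-1})$ and $\phi\in\Cc(F^n)$. Put
\begin{align*}
I(s,W,W')&=\int_{N_m\backslash G_m}W\begin{pmatrix}g&\\&I_{n-m}\end{pmatrix}W'(g)\nu(g)^{s-\frac{n-m}{2}}\,dg&&\text{if }n>m,\\
I(s,W,W',\phi)&=\int_{N_n\backslash G_n}W(g)W'(g)\phi(\eta_ng)\nu(g)^s\,dg&&\text{if }n=m.
\end{align*}
By \cite[Theorem 2.7]{JPSS83}, these integrals converge absolutely for $\mathrm{Re}(s)$ large, are rational in $X$, and span $L(s,\pi,\pi')\C[X^{\pm1}]$. This defines the Euler factor $L(s,\pi,\pi')$. The first integral is a $G_m^0$-invariant bilinear map, and the second satisfies
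\begin{equation}\label{equiv}
I(s,gW,gW',g\phi)=\nu(g)^{-s}I(s,W,W',\phi),\qquad g\in G_n.
\end{equation}

For $n=m$ we also use the integral, with respect to a right invariant measure,
\[J(s,W,W')=\int_{N_n\backslash P_n}W(p)W'(p)\nu(p)^{s-1}\,dp.\]
It satisfies $J(s,pW,pW')=\nu(p)^{1-s}J(s,W,W')$ for $p\in P_n$. If $K$ is a compact open subgroup of $G_n$ fixing $W$ and $W'$, and $g\in G_n$, then
\begin{equation}\label{IJ}
I(s,W,W',\1_{\eta_ngK})=c\,\nu(g)^sJ(s,gW,gW')
\end{equation}
for a constant $c>0$. Indeed, \eqref{equiv} reduces this to $g=1$. The integral is then over $N_n\backslash P_nK$, where the measure is a multiple of $\nu(p)^{-1}dp\,d\kappa$. Note that $\phi_f=\1_{\eta_nK}$ for $K=I_n+M_n(\p^f)$.

Finally, let $\pi=\rho$ be cuspidal and $\pi'=\rho^\vee$. By \cite[Proposition 8.1]{JPSS83}, the factors $L(s,\rho,\rho^\vee)$ and $L(s,\rho^\vee,\rho)$ are both equal to
\[L(s)=(1-X^d)^{-1},\]
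where $d\geqslant 1$ is the number of unramified characters fixing $\rho$. Put $\wt W(g)=W(w\,{}^tg^{-1})$, with $w$ the antidiagonal permutation matrix. This involution exchanges $W(\rho,\psi)$ and $W(\rho^\vee,\psi^{-1})$. The functional equation \cite[Theorem 2.7]{JPSS83} says that
\[I(s,W,W',\phi)/L(s)\quad\text{and}\quad I(1-s,\wt W,\wt W',\wh\phi)/L(1-s)\]
differ by a nonzero monomial in $X$ which is independent of $W,W',\phi$. Here $\wh\phi$ is the Fourier transform. Equivalently, for a nonzero monomial $e(X)$,
\begin{equation}\label{FE}
I(s,W,W',\phi)=e(X)\,\Gamma(s)\,I(1-s,\wt W,\wt W',\wh\phi),
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma(s)=\frac{1-q^dX^d}{1-X^d}=q^d+(1-q^d)L(s).
\end{equation}

\subsection{The case of unequal ranks}

\begin{thm}\label{unequal}
Let $\pi'$ be an irreducible representation of $G_m$. There is $W'\in W(\Std(\pi'),\psi^{-1})$ with the following property: for every irreducible representation $\pi$ of $G_n$ with $n>m$, some $W\in W(\Std(\pi),\psi)$ satisfies $L(s,\pi,\pi')=I(s,W,W')$.
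\end{thm}
\begin{proof}
By (A) and Lemma \ref{cyclic}, the space $W(\Std(\pi'),\psi^{-1})$ is generated under $G_m^0$ by one function $W'$. Write the $L$-factor as $\sum_iI(s,W_i,W_i')$ and apply Lemma \ref{collapse} with $v=W'$.
\end{proof}

\subsection{The case of equal ranks}

The first half of the next proof is the argument by which Cogdell and Piatetski-Shapiro relate exceptional poles to invariant pairings \cite{CPS}.

\begin{prop}\label{equal}
Let $\delta$ be a discrete series representation of $G_n$, and let $\pi'$ be an irreducible representation of $G_n$ which is not an unramified twist of $\delta^\vee$. For every sufficiently large $f$ there are $W\in W(\delta,\psi)$ and $W'\in W(\Std(\pi'),\psi^{-1})$ with
\[L(s,\delta,\pi')=I(s,W,W',\phi_f).\]
\end{prop}
\begin{proof}
Put $L=L(s,\delta,\pi')$. If $n=1$, the character $\delta\pi'$ is ramified, so $L=1$, and $I(s,\delta,\pi',\phi_f)$ is a nonzero constant for large $f$. Assume from now on that $n\geqslant2$.

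The span of the functions $J(s,W,W')/L$ is contained in $\C[X^{\pm1}]$ by \eqref{IJ}. It is an ideal, since translation by $P_n$ multiplies $J$ by monomials of every degree. Suppose that it is a proper ideal, so that its elements have a common zero $s_0$. The value of $I(s,W,W',\phi)/L$ at $s_0$ is a nonzero trilinear form. It vanishes when $\phi(0)=0$, because $\phi$ is then a linear combination of functions $\1_{\eta_ngK}$ to which \eqref{IJ} applies. So it equals $\phi(0)B(W,W')$ for a nonzero bilinear form $B$, and \eqref{equiv} gives $B(gW,gW')=\nu(g)^{-s_0}B(W,W')$. Hence $\nu^{-s_0}\delta^\vee$ is a quotient of $\Std(\pi')$, and is isomorphic to $\pi'$ by (A). This contradicts our hypothesis.

Therefore $L=\sum_iJ(s,W_i,W'_i)$ for finitely many $W_i$ and $W_i'$. Let $\tau$ be the space of restrictions to $P_n$ of the elements of $W(\delta,\psi)$. It is a quotient of $\delta|_{P_n}$, so Proposition \ref{mirabolic} applies to it by (B). As $J$ is $P_n^0$-invariant and depends only on restrictions to $P_n$, Lemma \ref{collapse} gives $L=J(s,W,W')$ for a single pair. Once $I_n+M_n(\p^f)$ fixes $W$ and $W'$, we have $I(s,W,W',\phi_f)=cL$ with $c>0$ by \eqref{IJ}, and we divide $W$ by $c$.
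\end{proof}

\subsection{The case of dual cuspidal representations}

Let $\rho$ be a cuspidal representation of $G_n$. We begin with two standard computations, which go back to \cite{JPSS83}.

\begin{lemma}\label{monomial}
Suppose that $W'\in W(\rho^\vee,\psi^{-1})$ is not identically zero on $G_n^j$. Then there are $W\in W(\rho,\psi)$ and the characteristic function $\phi$ of a nonempty compact open subset of $F^n$ such that $I(s,W,W',\phi)=X^j$, and $I(s,W,W'',\phi)\in\C X^j$ for all $W''\in W(\rho^\vee,\psi^{-1})$.
\end{lemma}
\begin{proof}
Choose $g\in G_n^j$ with $W'(g)\neq0$, and a compact open subgroup $C$ of $P_n$ fixing $gW'$. Then $\psi$ is trivial on $N_n\cap C$. By (D), there is $W$ such that $(gW)|_{P_n}$ is supported on $N_nC$ and equal to $1$ on $C$. Thus $J(s,gW,gW')$ is a nonzero constant. Take $\phi=\1_{\eta_ngK}$, where $K$ is a compact open subgroup fixing $W$ and $W'$. The first assertion follows from \eqref{IJ} after rescaling $W$. The second holds because $h\mapsto W(h)\phi(\eta_nh)$ is supported on $N_nCgK\subset G_n^j$.
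\end{proof}

For $W\in W(\rho,\psi)$ and $W'\in W(\rho^\vee,\psi^{-1})$, put $\langle W,W'\rangle=\int_{Z_nN_n\backslash G_n}W(g)W'(g)\,dg$. The integrand has compact support by (D), and the substitution $g\mapsto w\,{}^tg^{-1}$ gives $\langle\wt W',\wt W\rangle=\langle W,W'\rangle$.

\begin{lemma}\label{pole}
The integral $I(s,W,W',\phi)$ has a pole at $s=0$ if and only if $\phi(0)\langle W,W'\rangle\neq0$.
\end{lemma}
\begin{proof}
Up to a positive constant, it equals
\[\int_{Z_nN_n\backslash G_n}W(g)W'(g)\nu(g)^s\left(\int_{F^\times}\phi(z\eta_ng)|z|^{ns}\,d^\times z\right)dg.\]
The outer integral is a finite sum. If $\oo^\times$ has volume $1$, the inner one is $\phi(0)/(1-X^n)$ plus a Laurent polynomial.
\end{proof}

The existence statement below was proved in \cite{KM19}, with explicit vectors, using types.

\begin{prop}\label{cuspidal}
Let $\rho'$ be an unramified twist of $\rho^\vee$. There are $W\in W(\rho,\psi)$, $W'\in W(\rho',\psi^{-1})$ and $\phi\in\Cc(F^n)$ with $L(s,\rho,\rho')=I(s,W,W',\phi)$. Every such triple has $\phi(0)\neq0$.
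\end{prop}
\begin{proof}
An unramified twist only shifts $s$, so we may assume that $\rho'=\rho^\vee$. The last assertion then follows from Lemma \ref{pole}.

Fix a nonzero $W_1\in W(\rho,\psi)$ and apply Lemma \ref{monomial} to $\wt W_1$. Write the Whittaker function it provides as $\wt W'$, with $W'\in W(\rho^\vee,\psi^{-1})$, and the characteristic function as $\wh\phi_1$. Then $\phi_1(0)\neq0$ by Fourier inversion. As $W$ varies, the integrals $I(1-s,\wt W,\wt W',\wh\phi_1)$ are multiples of one monomial. So by \eqref{FE} there are an integer $a$ and a linear form $b$ with $b(W_1)\neq0$ such that
\begin{equation}\label{first}
I(s,W,W',\phi_1)=b(W)\,X^a\,\Gamma(s)\qquad\text{for all }W\in W(\rho,\psi).
\end{equation}

The power series $\Gamma$ in $X$ has constant term $1$, so the coefficient of $X^a$ in $I(s,W_1,W',\phi_1)$ is nonzero. This coefficient is the part of the integral over $N_n\backslash G_n^a$, hence $W'$ is not identically zero on $G_n^a$. A second application of Lemma \ref{monomial} gives $W$ and $\phi_2$ with
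\begin{equation}\label{second}
I(s,W,W',\phi_2)=X^a.
\end{equation}

We check that $b(W)\neq0$ for this $W$. Since $\Gamma(1)=0$, equations \eqref{FE} and \eqref{second} show that $I(1-s,\wt W,\wt W',\wh\phi_2)$ has a pole at $s=1$. By Lemma \ref{pole}, $\langle W,W'\rangle=\langle\wt W',\wt W\rangle$ is nonzero. As $\phi_1(0)\neq0$, the same lemma shows that \eqref{first} has a pole at $s=0$, and so $b(W)\neq0$.

Now put $\phi=(1-q^d)^{-1}\bigl(b(W)^{-1}\phi_1-q^d\phi_2\bigr)$. By \eqref{Gamma}, \eqref{first} and \eqref{second},
\[I(s,W,W',\phi)=X^a\,\frac{\Gamma(s)-q^d}{1-q^d}=X^aL(s).\]
By \eqref{equiv}, translating the triple by an element of $G_n^a$ removes the factor $X^a$.
\end{proof}

\subsection{Discrete series and Zelevinsky duals}

\begin{thm}\label{main}
Let $\delta$ and $\delta'$ be discrete series representations of $G_n$ and $G_m$, with $n\geqslant m$. There are $W\in W(\delta,\psi)$, $W'\in W(\Std(\tdp),\psi^{-1})$ and, if $n=m$, a function $\phi\in\Cc(F^n)$, such that
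\[L(s,\delta,\tdp)=\begin{cases}I(s,W,W')&\text{if }n>m,\\ I(s,W,W',\phi)&\text{if }n=m.\end{cases}\]
When $n=m$ one can take $\phi=\phi_f$ for any sufficiently large $f$, unless $\delta$ is cuspidal and $\delta'$ is an unramified twist of $\delta^\vee$. In that case no $\phi_f$ with $f\geqslant1$ can be used.
\end{thm}
\begin{proof}
If $n>m$, apply Theorem \ref{unequal}. If $n=m$ and $\tdp$ is not an unramified twist of $\delta^\vee$, apply Proposition \ref{equal}. Otherwise $\tdp$ is a discrete series representation. By (C), it is then cuspidal and equal to $\delta'$, so $\delta$ is cuspidal too, and we apply Proposition \ref{cuspidal}.
\end{proof}

\end{document}
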